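\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symmetric unitary bases]{Unitary orthonormal bases of symmetric
matrices and the Werner--Holevo channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every $n$, the space of complex symmetric $n\times n$
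matrices has an orthogonal basis consisting of unitaries. This settles the
conjecture of Girard, Leung, Levick, Li, Paulsen, Poon and Watrous that the
symmetric Werner--Holevo channel has mixed-unitary rank $n(n+1)/2$ in all odd
dimensions. The bases are explicit. They come from adapting the Fourier
construction of Bakshi and Bhat for multi-matrix algebras to spaces of matrices
supported on graphs. As a second application, it is shown that
$\C^n\otimes\C^n$ contains an unextendible maximally entangled basis for every
$n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

The algebra $M_n$ of complex $n\times n$ matrices has a basis of unitaries which
are orthogonal for the Hilbert--Schmidt inner product, the Weyl unitaries being
the standard example. If $M_n$ is identified with $\C^n\otimes\C^n$, such a basis
becomes a basis of maximally entangled states, and in this form it underlies
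teleportation and dense coding \cite{Wer}. The same identification takes the
space
$$\Sym_n=\{X\in M_n: X^t=X\}$$
to the state space of two bosons. One may ask whether this space also has an
orthogonal basis of unitaries. For even $n$, such a basis is obtained by
splitting the complete graph into perfect matchings. For odd $n$ there are no
perfect matchings, and the question is harder.

The problem arose in the work of Girard, Leung, Levick, Li, Paulsen, Poon and
Watrous \cite{GLL} on mixed-unitary channels, that is, on convex combinations of
maps $X\mapsto UXU^*$ with $U$ unitary. The least number of terms in such a
combination is the \emph{mixed-unitary rank} of the channel. It is bounded below
by the Choi rank, and they found the first channels for which the two ranks
differ. They then examined the \emph{symmetric Werner--Holevo channel}
\begin{equation}\label{WH}
\Phi_+(X)=\frac{\tr(X)I+X^t}{n+1},\qquad X\in M_n,
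\end{equation}
a companion of the channel introduced in \cite{WH}. Its Choi rank is $n(n+1)/2$,
and its mixed-unitary rank takes this value exactly when $\Sym_n$ has an
orthogonal basis of unitaries. They proved that this happens for even $n$ and for
$n=3$, obtained the upper bound $n(n+3)/2$ for odd $n$, and proposed the
following on numerical grounds.

\begin{conj}[Girard et al.\ \cite{GLL}]\label{conjecture}
\emph{For every odd $n$, the mixed-unitary rank of $\Phi_+$ is $n(n+1)/2$.}
\end{conj}

A basis for $n=3$ had been obtained earlier by Bravyi and Smolin \cite{BS} from
the diagonals of the icosahedron. Levick and Rahaman \cite{LR} replaced these
lines by the optimal packings of real subspaces due to Calderbank, Hardin, Rains,
Shor and Sloane \cite{CHRSS}, and thereby proved the conjecture for primes
$n\equiv 7\pmod 8$. These packings, like the related ones in \cite{KN}, depend on
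real Hadamard matrices. As far as we are aware, no infinite family of odd
dimensions outside the class $7$ modulo $8$ had been treated. Our main result
covers all dimensions.

\medskip
\textbf{Theorem A:} \emph{For every $n\geq1$ there are $n(n+1)/2$ symmetric
unitaries $W_j\in M_n$ such that $\frac1n\tr(W_j^*W_k)=\delta_{jk}$ for all
$j,k$.}
\medskip

The idea behind the proof is taken from the work of Bakshi and Bhat \cite{BB} on
unitary Pimsner--Popa bases, which extends a construction of Crann, Kribs and
Pereira \cite{CKP}. In \cite[Section 5]{BB} a unitary basis for a direct sum of
matrix algebras is produced by evaluating one unitary valued function at roots of
unity. Each summand receives a run of consecutive frequencies, all with the same
weight, and the runs are laid end to end. Orthogonality then reduces to summing
a geometric series. The weights agree because the trace is the Markov trace,
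which for $\C\subseteq\bigoplus_jM_{n_j}$ weights the $j$-th summand by $n_j$.

This bears on symmetric matrices for the following reason. Embed
$\C\oplus M_2\oplus\cdots\oplus M_2$ linearly in $\Sym_n$, by sending the scalar
to a diagonal entry and each $X\in M_2$ to a block
$\left(\begin{smallmatrix}0&X\\X^t&0\end{smallmatrix}\right)$. Unitaries go to
unitaries, and the Hilbert--Schmidt inner product induces the weights
$(1,2,\ldots,2)$, which are precisely the Markov weights. However, coordinate
subspaces of this type use the off-diagonal positions four at a time, so for odd
$n$ they cannot fill $\Sym_n$ unless $n\equiv1\pmod8$. We get around this by
letting \emph{two} unitary valued functions share their frequencies. With this
extra freedom the method applies to subspaces which are not copies of algebras.

In \textit{Section 2} we fix notation and recall the even case. In
\textit{Section 3} we put the method of \cite{BB} in the form we need.
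\textit{Section 4} contains a pair of functions on five coordinates, which leads
to Theorem A for $n\equiv1\pmod4$, $n\neq9$. In \textit{Section 5} we attach
pairs of functions to cycles, and in \textit{Section 6} we use them to treat
$n\equiv3\pmod4$, $n\geq15$. The dimensions $3,7,9$ and $11$ are handled together
in \textit{Section 7}. No step relies on machine computation.

In \textit{Section 8} we give two applications. The first is the proof of
Conjecture \ref{conjecture}.

\medskip
\textbf{Theorem B:} \emph{For every $n$, the channel $\Phi_+$ is the uniform
average of $n(n+1)/2$ unitary conjugations, and its mixed-unitary rank is
$n(n+1)/2$.}
\medskip

The second concerns the unextendible maximally entangled bases of Bravyi and
Smolin \cite{BS}, who showed that these exist in $\C^n\otimes\C^n$ for $n=3,4$
but not for $n=2$. The constructions of \cite{WLF,WLFZ} leave out dimensions $p$
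and $2p$ for primes $p\equiv3\pmod4$, and \cite{LR} takes care of
$p\equiv7\pmod8$. Theorem A removes all the exceptions.

\medskip
\textbf{Theorem C:} \emph{For every $n\geq3$ there is an unextendible maximally
entangled basis in $\C^n\otimes\C^n$. For odd $n$ there is one with $n(n+1)/2$
elements.}

\section{Preliminaries}

We write $\T$ for the unit circle, $\epsilon(x)=e^{2\pi\ii x}$ for real $x$, and
$[a,b]$ for the set of integers from $a$ to $b$. Matrices carry the inner product
$\langle X,Y\rangle=\tr(X^*Y)$, where the trace is not normalized. The
corresponding norm is $\|\cdot\|_2$.

For a finite set $V$, let $\{e_x:x\in V\}$ be the standard basis of $\C^V$ and let
$\Sym_V$ be the space of symmetric matrices indexed by $V$. A matrix indexed by a
subset of $V$ is extended by zeros whenever necessary.

\begin{defn}
A \emph{unitary orthonormal basis} of $\Sym_V$ is a basis $\{W_j\}$ of $\Sym_V$
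consisting of unitaries such that $\langle W_j,W_k\rangle=|V|\,\delta_{jk}$.
\end{defn}

For column vectors $v,w$ put $v\odot w=vw^t+wv^t$. An \emph{edge} is a subset
$\{x,y\}$ of $V$, where the case $x=y$ of a \emph{loop} is allowed. The matrices
$$E_{xx}=e_xe_x^t,\qquad E_{xy}=E_{yx}=\tfrac1{\sqrt2}\,e_x\odot e_y\quad(x\neq y)$$
are indexed by the edges, are orthonormal, and span $\Sym_V$. A matrix is
\emph{supported} on a set $G$ of edges if it lies in the span of
$\{E_\xi:\xi\in G\}$. Matrices supported on disjoint sets are orthogonal.

\begin{rem}\label{pairing}
Suppose an orthonormal basis of $\C^V$ is partitioned into singletons $\{v\}$ and
pairs $\{v,w\}$. Then the sum of the corresponding matrices $vv^t$ and
$v\odot w$, with any coefficients from $\T$, is a symmetric unitary. Indeed, it
equals $XHX^t$, where $X$ is the unitary having the basis as its columns and $H$
is a symmetric monomial unitary.
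\end{rem}

For completeness we include the even case.

\begin{prop}[\cite{GLL}]\label{even}
If $n$ is even, $\Sym_n$ has a unitary orthonormal basis.
\end{prop}

\begin{proof}
Partition the complete graph on $n$ vertices into $n-1$ perfect matchings. A
matching $\{\{x_j,y_j\}:0\leq j<n/2\}$ supports the $n/2$ orthogonal unitaries
$\sum_j\epsilon(2jt/n)\,e_{x_j}\odot e_{y_j}$, $0\leq t<n/2$. The loops support
the $n$ orthogonal unitaries $\sum_{j=0}^{n-1}\epsilon(jt/n)E_{jj}$, $0\leq t<n$.
\end{proof}

\begin{rem}
For odd $n>1$, no unitary orthonormal basis consists only of monomial matrices.
By Parseval's identity, $\sum_j|\langle E_{xy},W_j\rangle|^2=n$. If $x\neq y$ and
each $W_j$ is monomial, every term of this sum is $0$ or $2$.
\end{rem}

\section{Fourier systems and concatenation}

The next definition records what makes the construction of \cite{BB} work, and
allows several functions at a time.

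\begin{defn}
Let $V$ be a finite set and let $\Lambda\subset\Z$ have $|V|$ elements. A
\emph{Fourier system} on $V$ of \emph{order} $r$ with \emph{spectrum} $\Lambda$ is
a family of Laurent polynomials
$$W_a(z)=\sum_{l\in\Lambda}z^lW_{a,l},\qquad W_{a,l}\in\Sym_V,\quad 0\leq a<r,$$
such that
\begin{itemize}
\item[(i)] $W_a(z)$ is a unitary on $\C^V$ for all $a$ and all $z\in\T$;
\item[(ii)] the $r|V|$ coefficients $W_{a,l}$ are orthonormal.
\end{itemize}
The system is \emph{supported} on a set of edges if all its coefficients are. It
is \emph{complete} if $\Lambda$ meets every residue class modulo $|V|$.
\end{defn}

\begin{prop}\label{sampling}
Let $n=|V|$ be odd. Suppose there are complete Fourier systems on $V$, supported
on mutually disjoint sets of edges, whose orders add up to $(n+1)/2$. Then
$\Sym_V$ has a unitary orthonormal basis.
\end{prop}

\begin{proof}
For a complete system and $0\leq s,t<n$,
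$$\big\langle W_a(\epsilon(s/n)),W_b(\epsilon(t/n))\big\rangle
=\delta_{ab}\sum_{l\in\Lambda}\epsilon\Big(\frac{l(t-s)}n\Big)
=n\,\delta_{ab}\,\delta_{st}.$$
So a complete system of order $r$ yields $rn$ orthogonal symmetric unitaries.
Unitaries from different systems have disjoint supports. Altogether we have
$n(n+1)/2=\dim\Sym_V$ orthogonal unitaries.
\end{proof}

Complete systems will be assembled from smaller ones by the following operations.

\begin{prop}\label{operations}
\begin{itemize}
\item[(i)] Multiplying a Fourier system by $z^h$, $h\in\Z$, gives a Fourier
system whose spectrum is translated by $h$.
\item[(ii)] If $(W_a)$ and $(W'_a)$ are systems of the same order on disjoint sets
$V,V'$, with disjoint spectra $\Lambda,\Lambda'$, then $(W_a+W'_a)$ is a system on
$V\cup V'$ with spectrum $\Lambda\cup\Lambda'$.
\item[(iii)] Two systems on the same set, with the same spectrum and with
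disjoint supports, together form a system whose order is the sum of their orders.
\end{itemize}
\end{prop}

\begin{proof}
Parts (i) and (iii) are immediate. In (ii), $W_a(z)+W_a'(z)$ is a direct sum of
unitaries. Since the spectra are disjoint, each of its coefficients is a
coefficient of $W_a$ or of $W'_a$, and $\Sym_V$ is orthogonal to $\Sym_{V'}$.
\end{proof}

In particular, systems of the same order on disjoint sets, whose spectra are
intervals, can be translated and added so that the resulting spectrum is any
prescribed interval of the right length. We call this \emph{concatenation}.

\section{Squares, bowties and the case
\texorpdfstring{$n\equiv1\pmod4$}{n = 1 mod 4}}

In this section and the next two, $n=2m+1$ and
$$V=\{\infty\}\cup\{p,p':p\in P\},$$
where $P$ has $m$ elements and $p'$ denotes a second copy of $p$. We partition the
edges of $V$ into the following sets.
\begin{itemize}
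\item $G_\infty$ consists of the loop at $\infty$.
\item For $p\in P$, $G_p$ consists of the loops at $p$ and $p'$ and the edges
$\{p,p'\}$, $\{\infty,p\}$, $\{\infty,p'\}$.
\item For distinct $p,q\in P$, $G_{pq}=G_{qp}$ consists of the four edges joining
$\{p,p'\}$ to $\{q,q'\}$.
\end{itemize}
For $w\in\T$ put
$$u_p(w)=\tfrac1{\sqrt2}(e_p+we_{p'}).$$
Then $u_p(w),u_p(-w)$ is an orthonormal basis of the span of $e_p,e_{p'}$.

The constant $E_{\infty\infty}$ is a Fourier system of order one on $\{\infty\}$.
Another system of order one, on $\{p,p',q,q'\}$ and supported on $G_{pq}$, is the
\emph{square}
$$Q_{pq}(z)=E_{pq}+zE_{p'q}+z^2E_{pq'}-z^3E_{p'q'}.$$
It is unitary because its off-diagonal block is
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&z^2\\z&-z^3\end{smallmatrix}\right)$.
Up to a constant unitary factor and a power of $z$, this block is the function
which \cite{CKP,BB} attach to a summand $M_2$.

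Now we construct a system of order two on $\{\infty,p,p',q,q'\}$. Put
\begin{align*}
R_p(z)&=\tfrac12E_{pp}+\tfrac1{\sqrt2}\,zE_{pp'}+\tfrac12\,z^2E_{p'p'},\\
B_p(z)&=\tfrac{\sqrt3}2E_{pp}+\tfrac1{\sqrt2}\,zE_{pp'}
-\tfrac{\sqrt3}2\,z^2E_{p'p'}.
\end{align*}
Then $R_p(z)=u_p(z)u_p(z)^t$, while $B_p(z)$ is the unitary
$\frac12\left(\begin{smallmatrix}\sqrt3&z\\z&-\sqrt3z^2\end{smallmatrix}\right)$
on the span of $e_p,e_{p'}$. The squared norms of the coefficients are
$(\frac14,\frac12,\frac14)$ for $R_p$ and $(\frac34,\frac12,\frac34)$ for $B_p$,
so they add up to one in each degree. We combine the two using the sign pattern
familiar from Williamson-type constructions of Hadamard matrices \cite{Wil}. For
an integer $h\geq3$, define the \emph{bowtie}
\begin{equation}\label{bowtie}
\begin{aligned}
W_0(z)&=R_p(z)+B_q(z)+z^h\,e_\infty\odot u_p(-z),\\
W_1(z)&=B_p(z)-R_q(z)+z^h\,e_\infty\odot u_q(-z).
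\end{aligned}
\end{equation}

\begin{prop}\label{bowtie system}
The pair \eqref{bowtie} is a Fourier system on $\{\infty,p,p',q,q'\}$ with
spectrum $\{0,1,2,h,h+1\}$, supported on $G_p\cup G_q$.
\end{prop}

\begin{proof}
By Remark \ref{pairing}, $R_p(z)+z^he_\infty\odot u_p(-z)$ is a unitary on the span
of $e_\infty,e_p,e_{p'}$. Its direct sum with $B_q(z)$ is $W_0(z)$. The same
argument applies to $W_1(z)$. The coefficients are as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{degree}&W_0&W_1\\ \hline
0&\frac12E_{pp}+\frac{\sqrt3}2E_{qq}&\frac{\sqrt3}2E_{pp}-\frac12E_{qq}\\
1&\frac1{\sqrt2}(E_{pp'}+E_{qq'})&\frac1{\sqrt2}(E_{pp'}-E_{qq'})\\
2&\frac12E_{p'p'}-\frac{\sqrt3}2E_{q'q'}&-\frac{\sqrt3}2E_{p'p'}-\frac12E_{q'q'}\\
h&E_{\infty p}&E_{\infty q}\\
h+1&-E_{\infty p'}&-E_{\infty q'}
\end{array}$$
The two matrices in each row are orthonormal, and different rows involve
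different edges.
\end{proof}

To fit these pieces together we use a classical fact, the existence of
commutative quasigroups with holes of size two \cite[Section 1.5]{LiR}:
\emph{if $s\geq3$ and a set $P$ is partitioned into two-element sets
$H_0,\ldots,H_{s-1}$, then there is a symmetric Latin square $L:P\times P\to P$
with $L(H_j\times H_j)\subseteq H_j$ for every $j$.}

\begin{thm}\label{one mod four}
If $n=4s+1$ with $s=1$ or $s\geq3$, then $\Sym_n$ has a unitary orthonormal basis.
\end{thm}

\begin{proof}
Here $|P|=2s$. Partition $P$ into two-element sets $H_0,\ldots,H_{s-1}$.
Concatenating $E_{\infty\infty}$ with the $s$ squares $Q_{pq}$, $\{p,q\}=H_j$,
gives a complete system of order one on $V$. If $s=1$, the bowtie with $h=3$ is a
complete system of order two on the remaining edges, and Proposition
\ref{sampling} applies.

Let $s\geq3$ and take $L$ as above. For $p\in H_j$ let $N_p$ be the set of pairs
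$\{x,y\}\subseteq P\setminus H_j$ with $L(x,y)=p$. In the rows and columns indexed
by $H_j$, the symbol $p$ occurs only inside $H_j\times H_j$. It does not occur in
$H_k\times H_k$ for $k\neq j$. Hence $N_p$ is a perfect matching of
$P\setminus H_j$, and the matchings $N_p$, $p\in P$, partition the two-element
subsets of $P$ other than $H_0,\ldots,H_{s-1}$.

Fix $H_j=\{p,q\}$. Concatenating the squares along $N_p$ gives a system of order
one on $V\setminus\{\infty,p,p',q,q'\}$ with spectrum $[5,n-1]$, and the same holds
for $N_q$. By Proposition \ref{operations}(iii) these two form a system of order
two. Add to it the bowtie on $\{\infty,p,p',q,q'\}$ with $h=3$. The result is a
system of order two on $V$ with spectrum $[0,n-1]$.

The $s+1$ complete systems so obtained have disjoint supports, and their orders
add up to $2s+1=(n+1)/2$. Now apply Proposition \ref{sampling}.
\end{proof}

\section{Cycles and signed labels}

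If $n\equiv3\pmod4$, then $|P|$ is odd. A bowtie now leaves an odd number of
elements of $P$, which cannot be matched by squares. Moreover, when the sets $G_p$
are grouped into bowties, one of them is left over and forms, with $G_\infty$, a
triangle with three loops. We deal with both difficulties by replacing matchings
with cycles.

By a \emph{monomial} we now mean a function $\mu(z)=\gamma z^l$ with
$\gamma\in\T$ and $l\in\Z$. Its \emph{degree} is $l$, and we write
$\widehat\mu(z)=z^l$. The map $\mu\mapsto\widehat\mu$ is multiplicative.

Let $p_0,\ldots,p_{k-1}$ be distinct elements of $P$, where $k\geq3$ and indices
are read modulo $k$. Given monomials $c_j,d_j$ for $0\leq j<k$, define
\begin{equation}\label{cycle}
C=\sum_{j=0}^{k-1}c_j\;u_{p_j}(d_j)\odot u_{p_{j+1}}(-d_{j+1}).
\end{equation}
Each of the $2k$ orthonormal vectors $u_{p_j}(\pm d_j)$ occurs exactly once. So
for $z\in\T$, $C(z)$ is a symmetric unitary on their span, by Remark
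\ref{pairing}. (Real matrices of this shape are, up to scaling, the toral
tessellations of McKee and Smyth \cite{MS}.) The $j$-th term of \eqref{cycle},
which we call the $j$-th \emph{link}, equals
$$\tfrac1{\sqrt2}\big(c_jE_{p_jp_{j+1}}+c_jd_jE_{p'_jp_{j+1}}
-c_jd_{j+1}E_{p_jp'_{j+1}}-c_jd_jd_{j+1}E_{p'_jp'_{j+1}}\big).$$
We give these four edges the \emph{labels}
\begin{equation}\label{labels}
c_j,\qquad c_jd_j,\qquad c_jd_{j+1},\qquad c_jd_jd_{j+1}.
\end{equation}
The two minus signs in the expansion are not part of the labels.

For the triangle, let $q\in P$ be different from all $p_j$. Given monomials
$x_0,x_1,x_2$, define a matrix indexed by $\{\infty,q,q'\}$ by
\begin{equation}\label{triangle}
T=\diag(x_0,x_1,x_2)
\begin{pmatrix}\alpha&\frac12&\frac12\\[2pt]\frac12&\alpha&\frac12\\[2pt]
\frac12&\frac12&\alpha\end{pmatrix}\diag(x_0,x_1,x_2),
\qquad\alpha=\frac{-1+\ii\sqrt7}4.
\end{equation}
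As $|\alpha|^2=\frac12$ and $\re\alpha=-\frac14$, the middle factor is unitary.
Hence $T(z)$ is a symmetric unitary for $z\in\T$. We label its six edges by the
corresponding products $x_ax_b$, $0\leq a\leq b\leq2$.

Let $W$ be either $C$ or $C+T$. In both cases
\begin{equation}\label{flat}
W=\frac1{\sqrt2}\sum_\xi\sigma_\xi\,\mu_\xi\,E_\xi ,
\end{equation}
where $\mu_\xi$ is the label of the edge $\xi$, and the constants
$\sigma_\xi\in\T$ do not depend on the parameters $c_j,d_j,x_a$. The number of
edges in \eqref{flat} is twice the number of vertices. Let $\widehat W$ be the
function obtained from the same formulae with the parameters
$\widehat c_j,\widehat d_j,\widehat x_a$.

\begin{defn}
The labelling is \emph{balanced}, with \emph{spectrum} $\Lambda$, if all labels
have their degree in $\Lambda$, and for every $l\in\Lambda$ exactly two edges have
a label of degree $l$, these two labels being negatives of each other.
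\end{defn}

This may be viewed as a signed relative of the harmonious labellings of Graham and
Sloane \cite{GS}.

\begin{prop}\label{balanced}
If the labelling is balanced with spectrum $\Lambda$, then $(\widehat W,W)$ is a
Fourier system of order two with spectrum $\Lambda$.
\end{prop}

\begin{proof}
Both functions are unitary on $\T$, as this holds for every choice of parameters.
Counting edges shows that $|\Lambda|$ is the number of vertices. By
multiplicativity, $\widehat W$ is given by \eqref{flat} with $\widehat\mu_\xi$ in
place of $\mu_\xi$. If the edges $\xi,\eta$ have labels $\gamma z^l$ and
$-\gamma z^l$, the coefficients of $z^l$ in $\widehat W$ and $W$ are
$$\tfrac1{\sqrt2}(\sigma_\xi E_\xi+\sigma_\eta E_\eta)\qquad\text{and}\qquad
\tfrac\gamma{\sqrt2}(\sigma_\xi E_\xi-\sigma_\eta E_\eta).$$
These are orthonormal, and different degrees involve different edges.
\end{proof}

Call the $j$-th link \emph{plain} if one of $d_j,d_{j+1}$ is the constant $-1$ and
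the other has degree $s\neq0$. By \eqref{labels}, the labels of a plain link form
two pairs of opposite monomials, of degrees $\deg c_j$ and $\deg c_j+s$.

\begin{prop}\label{labellings}
There are balanced labellings of the following kinds.
\begin{itemize}
\item[(i)] Of $C$, for every odd $k\geq5$, with spectrum $\{0,4,5\}\cup[8,2k+4]$.
\item[(ii)] Of $C+T$, for $k=6$, with spectrum $\{0\}\cup[2,14]\cup\{16\}$.
\item[(iii)] Of $C+T$, for every even $k\geq8$, with spectrum $[-1,2k+1]$.
\end{itemize}
\end{prop}

\begin{proof}
We first treat $k=5,6,8$. For $k=5$ take
$$(d_j)=(-1,\ z^3,\ -z^2,\ z,\ -z^4),\qquad(c_j)=(z^5,\ z^9,\ z^{10},\ -z^9,\ 1).$$
Links $0$ and $4$ are plain, with degrees $\{5,8\}$ and $\{0,4\}$. Links $1,2,3$
have the labels
$$\{z^9,z^{12},-z^{11},-z^{14}\},\qquad\{z^{10},-z^{12},z^{11},-z^{13}\},\qquad
\{-z^9,-z^{10},z^{13},z^{14}\}.$$
These are the monomials $\pm z^l$, $9\leq l\leq14$, each occurring once.

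For $k=6$ and $k=8$ take $(x_0,x_1,x_2)=(1,z^2,-z^4)$, so that the labels of the
triangle are
\begin{equation}\label{triangle labels}
1,\quad z^2,\quad z^4,\quad-z^4,\quad-z^6,\quad z^8.
\end{equation}
For $k=6$ take
$$(d_j)=(-1,\ z^3,\ -z^3,\ -1,\ \ii z^3,\ -\ii z^3),\qquad
(c_j)=(z^7,\ -1,\ z^9,\ z^{11},\ -z^2,\ z^{13}).$$
Links $1$ and $4$ have the labels
$$\{-1,-z^3,z^3,z^6\},\qquad\{-z^2,-\ii z^5,\ii z^5,-z^8\}.$$
With \eqref{triangle labels} they form opposite pairs of degrees $0,2,3,4,5,6,8$.
Links $0,2,3,5$ are plain, with degrees $\{7,10\}$, $\{9,12\}$, $\{11,14\}$,
$\{13,16\}$.

For $k=8$ take
\begin{align*}
(d_j)&=(-1,\ \ii z,\ -\ii z,\ -1,\ z,\ -z,\ -1,\ z^4),\\
(c_j)&=(z^{10},\ -1,\ z^{12},\ z^{14},\ z^6,\ z^{16},\ z^{-1},\ z^5).
\end{align*}
Links $1$ and $4$ have the labels
$$\{-1,-\ii z,\ii z,-z^2\},\qquad\{z^6,z^7,-z^7,-z^8\}.$$
With \eqref{triangle labels} they form opposite pairs of degrees $0,1,2,4,6,7,8$.
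Links $0,2,3,5,6,7$ are plain, with degrees $\{10,11\}$, $\{12,13\}$, $\{14,15\}$,
$\{16,17\}$, $\{-1,3\}$, $\{5,9\}$.

Finally, consider a balanced labelling with a cycle of length $k$, with $d_0=-1$
and with largest degree $N$. Append to the parameters
$$d_k=-1,\qquad d_{k+1}=z,\qquad c_k=z^{N+1},\qquad c_{k+1}=z^{N+3}.$$
Since $d_k=d_0$, the labels of links $0,\ldots,k-1$ do not change. The two new links
are plain, with degrees $\{N+1,N+2\}$ and $\{N+3,N+4\}$. So we have a balanced
labelling with a cycle of length $k+2$, and the spectrum has grown by $[N+1,N+4]$.
Parts (i) and (iii) follow by induction.
\end{proof}

\section{The case \texorpdfstring{$n\equiv3\pmod4$}{n = 3 mod 4}}

Let $n=4r+3$ with $r\geq3$, and take $P=\Z_{2r}\cup\{\ast\}$. We decompose the
complete graph on $P$ into cycles by a variant of Walecki's construction (see
\cite{Als}). For $0\leq j<r$ consider the Hamiltonian path on $\Z_{2r}$ given by
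$$j,\ \ j+1,\ \ j-1,\ \ j+2,\ \ j-2,\ \ \ldots,\ \ j+(r-1),\ \ j-(r-1),\ \ j+r.$$
Its edges are the pairs of distinct elements whose sum is $2j$ or $2j+1$. Hence
these $r$ paths partition the complete graph on $\Z_{2r}$.

Remove the end vertices $j$ and $j+r$ from the $j$-th path, and join $\ast$ to the
new ends $j+1$ and $j-(r-1)=j+r+1$. This gives a cycle $\Gamma_j$ of length $2r-1$
on $P\setminus\{j,j+r\}$. As $j$ varies, each edge at $\ast$ is used once. The
removed edges $\{j,j+1\}$ and $\{j+r,j+r+1\}$ make up the cycle
$\Gamma_\ast=(0,1,\ldots,2r-1)$ on $P\setminus\{\ast\}$. Thus
$\Gamma_0,\ldots,\Gamma_{r-1},\Gamma_\ast$ partition the complete graph on $P$.

\begin{thm}\label{three mod four}
If $n=4r+3$ with $r\geq3$, then $\Sym_n$ has a unitary orthonormal basis.
\end{thm}

\begin{proof}
Let $0\leq j<r$. Propositions \ref{balanced} and \ref{labellings}(i), applied to
$\Gamma_j$ with $k=2r-1$, give a system of order two with spectrum
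$\{0,4,5\}\cup[8,n-1]$. On the remaining five vertices take the bowtie with $p=j$,
$q=j+r$ and $h=5$, multiplied by $z$. Its spectrum is $\{1,2,3,6,7\}$. By
Proposition \ref{operations}(ii), the sum of the two is a system of order two on
$V$ with spectrum $[0,n-1]$. It is supported on the union of $G_j$, $G_{j+r}$ and
the sets $G_{pq}$ for the edges $\{p,q\}$ of $\Gamma_j$.

Next use the cycle $\Gamma_\ast$, of length $k=2r$, and the triangle on
$\{\infty,\ast,\ast'\}$. Proposition \ref{labellings}(ii) or (iii) provides a system
of order two on $V$. Its spectrum is $\{0\}\cup[2,14]\cup\{16\}$ if $n=15$, and
$[-1,n-2]$ otherwise, so it is complete in either case. It is supported on the union
of $G_\infty$, $G_\ast$ and the sets $G_{pq}$ for the edges $\{p,q\}$ of
$\Gamma_\ast$.

These $r+1$ complete systems have disjoint supports, and their orders add up to
$2r+2=(n+1)/2$. The result follows from Proposition \ref{sampling}.
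\end{proof}

\section{The four remaining dimensions}

We are left with $n=3,7,9,11$. The cases $n=3$ and $n=7$ are known \cite{BS,LR}, but
one argument covers all four. It uses a single Fourier system of order one, and fills
the orthogonal complement with monomial matrices supported on near-perfect matchings.
Matchings of this kind also underlie the packings of \cite{CHRSS}.

\begin{prop}\label{criterion}
Let $n=2k+1\geq3$. Suppose there exist
\begin{itemize}
\item[(i)] a matrix $M\in\Sym_n$ with $M^*M=2nI$, whose diagonal entries have modulus
$\sqrt{n+1}$ and whose other entries have modulus $1$;
\item[(ii)] a function $g:\Z_k\to\T$ with
$\sum_x\overline{g(x)}\,g(x+t)=-\frac12$ for all $t\neq0$ in $\Z_k$.
\end{itemize}
Then $\Sym_n$ has a unitary orthonormal basis.
\end{prop}

\begin{proof}
By (ii), $|\sum_xg(x)|^2=k-\frac{k-1}2=\frac{k+1}2$. After multiplying $g$ by a
constant, we may assume that $\sum_xg(x)=-\sqrt{(k+1)/2}$.

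Index the coordinates by $\Z_n$. Since $n$ is odd, $\Sym_n$ is the orthogonal sum of
the spaces
$$\mathcal L_c=\operatorname{span}\{E_{c+x,\,c-x}:0\leq x\leq k\},\qquad c\in\Z_n.$$
The component in $\mathcal L_c$ of the unitary $S=M/\sqrt{2n}$ has the form
$$S_c=\sqrt{\frac{k+1}n}\,F_{c,0}+\frac1{\sqrt n}\sum_{x=1}^kF_{c,x},$$
where $F_{c,x}$ is $E_{c+x,\,c-x}$ times a scalar of modulus one. In particular
$\|S_c\|_2=1$. Let $D=\diag(\epsilon(j/n))_{j\in\Z_n}$. The $n$ symmetric unitaries
$$D^lSD^l=\sum_{c\in\Z_n}\epsilon(2cl/n)\,S_c,\qquad0\leq l<n,$$
are then mutually orthogonal.

For $c\in\Z_n$ and $t\in\Z_k$ put
$$X_{c,t}=F_{c,0}+\sqrt2\sum_{x=1}^kg(x+t)F_{c,x}\in\mathcal L_c.$$
Each row and each column of this matrix has one non-zero entry, of modulus one. So
it is a symmetric unitary. We have
$\langle X_{c,s},X_{c,t}\rangle=1+2(-\frac12)=0$ for $s\neq t$, and
$$\langle S_c,X_{c,t}\rangle=\sqrt{\frac{k+1}n}+\sqrt{\frac2n}\sum_xg(x)=0.$$
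Hence the matrices $D^lSD^l$ and $X_{c,t}$ are $n+nk=n(n+1)/2$ orthogonal symmetric
unitaries.
\end{proof}

\begin{thm}\label{small}
For $n=3,7,9,11$, the space $\Sym_n$ has a unitary orthonormal basis.
\end{thm}

\begin{proof}
We verify the hypotheses of Proposition \ref{criterion}, starting with (ii). For $k=1$
there is nothing to check. For $k=3,4,5$ choose $v,w\in\T$ as in the table, whose last
column lists the values of the sum in (ii) for $t\neq0$.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
k&g&\text{parameters}&\text{sums}\\ \hline
3&(w,1,1)&\re w=-\frac34&1+2\re w\\
4&(1,v,vw,w)&\re v=\frac14,\ \re w=-\frac12&2\re v+2\re w,\ \ 4\re v\re w\\
5&(1,w,\overline w,\overline w,w)&\re w=\frac{\sqrt3-1}4&4(\re w)^2+2\re w-1
\end{array}$$
All these values equal $-\frac12$.

We turn to (i). Put $a=\sqrt{n+1}$, and let $J$ and $\mathbf 1$ denote the square matrix
and the column vector with all entries $1$. For $n=3,7$ choose $y\in\T$ with
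$\re y=-(n-2)/(2a)$, which is possible as $(n-2)^2\leq4(n+1)$. The normal matrix
$M=aI+y(J-I)$ has the eigenvalue $a-y$ with multiplicity $n-1$, and $|a-y|^2=2n$. Since
$\|M\|_2^2=2n^2$, the last eigenvalue also has squared modulus $2n$. So $M^*M=2nI$.

For $n=9,11$ we put conjugate phases on the edges and non-edges of a strongly regular
graph, as is done for complex conference matrices in \cite{Et}. If $n=9$, let $A$ be the
adjacency matrix of the $3\times3$ rook's graph, which has $N=9$ vertices. If $n=11$, let
$A$ be that of the Petersen graph, which has $N=10$ vertices. Both graphs are regular, and
in both cases the eigenvalues of $A$ on $\mathbf 1^\perp$ are $1$ and $-2$. Choose
$y\in\T$ with real part
$$b=\frac{\sqrt{81-7n}-\sqrt{n+1}}8\in(-1,1),$$
so that $8b^2+2ab+n-10=0$. Put
$$M_0=aI+yA+\overline y\,(J-I-A).$$
This matrix is symmetric and normal. Its eigenvalues on $\mathbf 1^\perp$ are
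$a-b\pm3\ii\im y$, and their squared modulus is
$$(a-b)^2+9(1-b^2)=n+10-2ab-8b^2=2n.$$
Write $M_0\mathbf 1=\lambda\mathbf 1$. From $\|M_0\|_2^2=N(n+N)$ we get
$|\lambda|^2=N(n+N)-2n(N-1)$. For $n=9$ this equals $18=2n$, and we take $M=M_0$. For
$n=11$ it equals $12=n+1$, and we take
$$M=\begin{pmatrix}-\overline\lambda&\mathbf 1^t\\\mathbf 1&M_0\end{pmatrix}.$$
The entries of $M$ have the required moduli. On $0\oplus\mathbf 1^\perp$ it acts as $M_0$.
On the orthogonal complement, in the basis $1\oplus0$, $0\oplus\mathbf 1/\sqrt{10}$, it
acts as
$\left(\begin{smallmatrix}-\overline\lambda&\sqrt{10}\\
\sqrt{10}&\lambda\end{smallmatrix}\right)$,
whose columns are orthogonal and have squared norm $22$. Hence $M^*M=22I$.
\end{proof}

The case $n=1$ is trivial. Proposition \ref{even} and Theorems \ref{one mod four},
\ref{three mod four} and \ref{small} cover every other $n$, and so Theorem A is proved.

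\section{Applications}

The passage from a unitary basis of $\Sym_n$ to the two results below is known from
\cite{GLL} and \cite{BS,WLF} respectively. We include the short arguments. Throughout,
$d=n(n+1)/2$ and $W_0,\ldots,W_{d-1}$ is a basis as in Theorem A.

\subsection{The mixed-unitary rank of the Werner--Holevo channel}

For $U\in M_n$, let $|U\rangle\langle U|$ denote the operator
$X\mapsto\langle U,X\rangle U$ on $M_n$. The Choi matrix of a map
$X\mapsto\sum_jK_jXK_j^*$ can be identified with $\sum_j|K_j\rangle\langle K_j|$, and the
map and its Choi matrix determine each other. Let $\Pi$ be the orthogonal projection of
$M_n$ onto $\Sym_n$.

\begin{proof}[Proof of Theorem B]
Summing over all edges $\xi$, and then over all ordered pairs $x,y$, we have
$$\sum_\xi E_\xi XE_\xi^*=\frac14\sum_{x,y}(e_x\odot e_y)X(e_x\odot e_y)
=\frac{\tr(X)I+X^t}2.$$
So the Choi matrix of the channel \eqref{WH} is $\frac2{n+1}\Pi$. It has rank $d$, and
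therefore at least $d$ unitaries are needed. On the other hand
$\Pi=\frac1n\sum_j|W_j\rangle\langle W_j|$, which gives
\[\Phi_+(X)=\frac1d\sum_{j=0}^{d-1}W_jXW_j^*.\qedhere\]
\end{proof}

\subsection{Unextendible maximally entangled bases}

The maximally entangled vectors of $\C^n\otimes\C^n$ correspond to the matrices
$U/\sqrt n$ with $U$ unitary. In terms of matrices, the definition of \cite{BS} reads as
follows.

\begin{defn}
An \emph{unextendible maximally entangled basis} in $\C^n\otimes\C^n$ is a family of fewer
than $n^2$ mutually orthogonal unitaries in $M_n$ such that no unitary is orthogonal to
all of them.
\end{defn}

\begin{proof}[Proof of Theorem C]
Let $n\geq3$ be odd. A matrix $X$ orthogonal to $W_0,\ldots,W_{d-1}$ is skew-symmetric.
Then $\det X=(-1)^n\det X$, so $X$ is singular and cannot be unitary. As $d<n^2$, the
$W_j$ form an unextendible maximally entangled basis.

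Any $n\geq3$ can be written as $n=qk$, where $k\geq3$ is odd or $k=4$. There is an
unextendible family $\{U_j\}$ in $M_k$, by the previous paragraph or, for $k=4$, by
\cite{BS}. We enlarge it as in \cite{WLF}. Let $Y$ be the cyclic shift in $M_q$, let
$Z=\diag(\epsilon(j/q))_{0\leq j<q}$, and let $\{K_l\}$ be an orthogonal basis of
unitaries for $M_k$. The unitaries
$$Z^b\otimes U_j,\qquad Y^aZ^b\otimes K_l\qquad(0<a<q,\ \ 0\leq b<q)$$
are mutually orthogonal, and there are fewer than $n^2$ of them. A matrix orthogonal to
all of them is block diagonal, and each of its $k\times k$ blocks is orthogonal to every
$U_j$. No such block is unitary, and hence neither is the matrix.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Als} B. Alspach, \emph{The wonderful Walecki construction}, Bull. Inst. Combin.
Appl. 52 (2008), 7--20.

\bibitem{BB} K. C. Bakshi and B. V. R. Bhat, \emph{Unitary orthonormal bases of finite
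dimensional inclusions}, arXiv preprint, February 2025.

\bibitem{BS} S. Bravyi and J. A. Smolin, \emph{Unextendible maximally entangled bases},
Phys. Rev. A 84 (2011), 042306; arXiv:0911.4090.

\bibitem{CHRSS} A. R. Calderbank, R. H. Hardin, E. M. Rains, P. W. Shor and
N. J. A. Sloane, \emph{A group-theoretic framework for the construction of packings in
Grassmannian spaces}, J. Algebraic Combin. 9 (1999), 129--140.

\bibitem{CKP} J. Crann, D. W. Kribs and R. Pereira, \emph{Orthogonal unitary bases and a
subfactor conjecture}, Proc. Amer. Math. Soc. 151 (2023), 3793--3799.

\bibitem{Et} B. Et-Taoui, \emph{Complex conference matrices, complex Hadamard matrices and
equiangular tight frames}, arXiv preprint, 2014.

\bibitem{GLL} M. Girard, D. Leung, J. Levick, C.-K. Li, V. Paulsen, Y. T. Poon and
J. Watrous, \emph{On the mixed-unitary rank of quantum channels}, Comm. Math. Phys. 394
(2022), 919--951; arXiv:2003.14405.

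\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{On additive bases and harmonious
graphs}, SIAM J. Algebraic Discrete Methods 1 (1980), 382--404.

\bibitem{KN} T. Koc\'ak and M. Niepel, \emph{Families of optimal packings in real and
complex Grassmannian spaces}, J. Algebraic Combin. 45 (2017), 129--148.

\bibitem{LR} J. Levick and M. Rahaman, \emph{An extension of Bravyi--Smolin's construction
for UMEBs}, Quantum Inf. Process. 20 (2021); arXiv:2105.00975.

\bibitem{LiR} C. C. Lindner and C. A. Rodger, \emph{Design Theory}, second edition, CRC
Press, 2009.

\bibitem{MS} J. McKee and C. Smyth, \emph{Integer symmetric matrices having all their
eigenvalues in the interval $[-2,2]$}, J. Algebra 317 (2007), 260--290.

\bibitem{WLF} Y.-L. Wang, M.-S. Li and S.-M. Fei, \emph{Unextendible maximally entangled
bases in $\C^d\otimes\C^d$}, Phys. Rev. A 90 (2014), 034301; arXiv:1409.5019.

\bibitem{WLFZ} Y.-L. Wang, M.-S. Li, S.-M. Fei and Z.-J. Zheng, \emph{Connecting
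unextendible maximally entangled base with partial Hadamard matrices}, Quantum Inf.
Process. 16 (2017), 84.

\bibitem{Wer} R. F. Werner, \emph{All teleportation and dense coding schemes}, J. Phys. A
34 (2001), 7081--7094.

\bibitem{WH} R. F. Werner and A. S. Holevo, \emph{Counterexample to an additivity
conjecture for output purity of quantum channels}, J. Math. Phys. 43 (2002), 4353--4357.

\bibitem{Wil} J. Williamson, \emph{Hadamard's determinant theorem and the sum of four
squares}, Duke Math. J. 11 (1944), 65--81.

\end{thebibliography}

\end{document}
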